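\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newcommand{\Descend}{\textnormal{\textsc{Descend}}}
\newcommand{\sym}{\mathbin{\triangle}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{Dynamic $k$-Median with Outliers\\ and Constant Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric $k$-median with outliers under client insertions and deletions. A solution opens at most $k$ centers at current clients and discards at most $z$ clients, and neither budget may be exceeded. We give a polynomial-time algorithm that maintains a constant-factor approximation and changes $O(1)$ centers per update in the worst case. The same guarantee holds for $k$-means and $k$-center with outliers, through one reduction to the static problem that covers every $\ell_p$ objective. Earlier low-recourse algorithms for outliers handled only insertions and exceeded the outlier budget. Even for $z=0$, the best recourse for $k$-median was polylogarithmic in the aspect ratio. We also show that weighted updates, or two separate outlier budgets, force recourse $\Omega(k)$.
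\end{abstract}

\part{Overview and Main Results}

\section{Introduction}

In $k$-median with outliers, we choose at most $k$ centers from a set $P$ of clients, discard at most $z$ clients, and pay the distance from each remaining client to its nearest center. Discarding clients keeps a few noisy points from dictating the clustering. When $P$ changes over time, we also want the centers to be stable. The number of centers opened or closed after an update is called the recourse.

Without outliers, a constant approximation is possible with amortized recourse $O(\log^2\Delta)$~\cite{BCF25}, where $\Delta$ is the aspect ratio. Fan~\cite{Fan26} recently obtained worst-case recourse $O((1+\log\Delta)^3)$. With outliers, much less is known. Guo, Kulkarni, Li, and Xian~\cite{GKLX21} handle insertions only and discard a constant factor more than $z$ clients. They remark that the static algorithms respecting both budgets seem hard to make online, and they list deletions as an important open problem.

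An exact outlier budget causes two difficulties. First, one extra outlier can lower the optimum by an unbounded factor, and the natural LP has an unbounded integrality gap~\cite{KLS18}. The LP interpolation behind the stability windows of~\cite{BCF25,Fan26} is therefore unavailable. Second, two good solutions may serve entirely different clients, so their centers need not be close to each other. This paper overcomes both difficulties, and its recourse has no dependence on $\Delta$.

\subsection{Model and Main Results}

Clients are points of a fixed space $(X,d)$ satisfying the triangle inequality. Distinct clients may be at distance zero, and nonzero distances lie in $[1,\Delta]$. Each insertion creates a new client, and clients are ordered by insertion time. Distances to deleted clients can still be queried. We use the real-RAM model.

Fix $k\ge1$ and $p\in[1,\infty]$. An \emph{instance} is a pair $I=(P,z)$. For finite $Y,S\subseteq X$, let $\|Y,S\|$ be the $\ell_p$ norm of the vector $(d(x,S))_{x\in Y}$. It is zero if $Y$ is empty. Define
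\[
 \cost_I(S)=\min_{Y\subseteq P,\ |P\setminus Y|\le z}\|Y,S\|,
 \qquad
 \OPT(I)=\min_{S\subseteq P,\ |S|\le k}\cost_I(S).
\]
The cases $p=1$ and $p=\infty$ are $k$-median and $k$-center. The $k$-means cost is the square of the cost for $p=2$.

An \emph{update} inserts a client, deletes a client, or changes $z$ by one. The last type lets $z$ track a fixed fraction of $|P|$. We write $I_t=(P_t,z_t)$ for the instance after $t$ updates, and $n$ for the largest value of $|P_t|$. The recourse of update $t$ is $|S_t\sym S_{t-1}|$. A \emph{static $\alpha$-approximation} takes any client set and any two budgets, and returns centers within factor $\alpha$ of the optimum just defined, exceeding neither budget.

\begin{theorem}[Fully dynamic clustering with outliers]\label{thm:main}
Given a static $\alpha$-approximation, one can maintain a set $S_t\subseteq P_t$ of at most $k$ centers such that, after every update,
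\[
 \cost_{I_t}(S_t)=O(\alpha^4)\cdot\OPT(I_t)
 \qquad\text{and}\qquad
 |S_t\sym S_{t-1}|=O(1).
\]
The hidden constants do not depend on $k,z,n,\Delta,p$, or $\alpha$. An update uses at most six static calls and $\operatorname{poly}(n,k,\log\Delta)$ additional time. The reduction is deterministic.
\end{theorem}

The static algorithm may also be randomized, achieving its ratio with probability at least $1/2$. We then repeat each call logarithmically many times. The approximation holds with probability $1-\delta$ throughout an adaptive sequence of prescribed length, and the other guarantees hold on every execution.

Krishnaswamy, Li, and Sandeep~\cite[Theorems~1.1 and~1.2]{KLS18} give polynomial-time static algorithms with ratio $7.081+\varepsilon$ for $k$-median with outliers and $53.002+\varepsilon$ for $k$-means with outliers. Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01} give ratio $3$ for $k$-center with outliers. All three respect both budgets.

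\begin{corollary}\label{cor:main}
Metric $k$-median, $k$-means, and $k$-center with outliers have fully dynamic $O(1)$-approximations with $O(1)$ worst-case recourse and polynomial update time. They open at most $k$ centers and discard at most $z$ clients.
\end{corollary}

Deleting a center forces a change, so the recourse is optimal up to a constant factor. Table~\ref{tab} compares the result with earlier work. We gain in recourse and generality, but we do not match the $\widetilde O(k)$ update time known for $z=0$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcclc@{}}
\toprule
Reference & Deletions & Discarded & Recourse & Update time\\
\midrule
\cite{GKLX21} & no & $O(z)$ & $O(k^2\log n\log(n\Delta))$ in total & polynomial\\
\cite{BCF25} & yes & $z=0$ only & $O(\log^2\Delta)$ amortized & $\widetilde O(k)$\\
\cite{Fan26} & yes & $z=0$ only & $O((1+\log\Delta)^3)$ worst case & $\widetilde O(k)$\\
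This paper & yes & $z$ & $O(1)$ worst case & polynomial\\
\bottomrule
\end{tabular}
\caption{Constant-factor algorithms for metric $k$-median with bounded recourse.}\label{tab}
\end{table}

The natural next generalizations are impossible.

\begin{theorem}[Limits of low recourse]\label{thm:lower}
For $k\ge3$, every $p$, and every approximation ratio, the amortized recourse is $\Omega(k)$ in each of the following models:
\begin{enumerate}
\item[(i)] one update may insert or delete a weighted client, and $z$ bounds the discarded weight;
\item[(ii)] one update may change $k$ by one;
\item[(iii)] clients are red or blue, and each color has its own outlier budget.
\end{enumerate}
This holds even if the algorithm knows the update sequence in advance.
\end{theorem}

\subsection{Main Technical Ingredients}

\paragraph{A rigidity theorem.}
We measure the slack of a solution by its \emph{reserve}, the number of unused centers plus the number of unused outliers. Our main structural result is a dichotomy. Either reserve $s$ can be bought for a constant factor in cost, or all good solutions in a certain normal form agree on all but $O(s)$ centers (Theorem~\ref{thm:rigid}). In the first case the algorithm has time to move. In the second case it has little distance to cover.

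\paragraph{A normal form without history.}
Earlier algorithms repair a robust solution after each change, and their logarithmic factors come from bounding chains of repairs. We never repair. We recompute a solution from scratch and put it in normal form. One rule decides which of several equally large clusters to serve, and another decides where to place the center of a cluster. Neither rule refers to the value of the optimum, which may jump at any update.

\paragraph{Windows without convexity.}
The affordable reserve changes by at most one per update, but it can be tested only approximately. We keep two adjacent integers, one certified to be affordable and the other certified to be expensive. After an update, each certificate stays valid when shifted by one, so the pair moves by at most one.

\subsection{Relation to Earlier Work}

Lattanzi and Vassilvitskii~\cite{LV17} introduced consistent clustering under insertions. Fichtenberger, Lattanzi, Norouzi-Fard, and Svensson~\cite{FLNS21} developed robust centers and epochs whose length depends on the number of removable centers. The fully dynamic algorithms of~\cite{BCGLP24,BCF25,Fan26} followed. Constant worst-case recourse was known for $k$-center without outliers~\cite{LHGRJ24,FS25,GS26}. Dynamic $k$-center with outliers has been studied for update time, either with extra outliers~\cite{CLSW24} or in low dimension~\cite{BBM23,PPP23}. We know of no earlier nontrivial recourse bound under deletions with an exact outlier budget in general metrics.

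Several tools below are borrowed. Two-sided stability comes from~\cite{BCF25}. The plan of migrating between checkpoints within a stability window, with short windows handled at once, is that of~\cite{Fan26}. The descent in Step~2 is a variant of the ball descent of Mettu and Plaxton~\cite{MP03} and of the robust sequences of~\cite{FLNS21}. The pairing in Step~4 adapts the rounding of Jain and Vazirani~\cite{JV01}, and the final projection is from~\cite{BCGLP24}. We prove everything we use except the static approximations.

\section{Algorithm Overview}

The construction has five steps.

\paragraph{Step 1: Reserve and stability windows.}
Let $F_r$ be the least cost of a solution with reserve at least $r$, where $r$ may be negative. We maintain a window $w$ such that $F_w$ is comparable to $F_{-w}$, while $F_{w+1}$ is much larger than $F_{-w-1}$. The first property gives a solution that stays good for $w$ updates. The second is the hypothesis of the rigidity theorem.

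\paragraph{Step 2: Normal systems and canonical centers.}
We split a solution into stars and replace a star whenever the unserved clients contain a preferable star of the same size. Each center then moves toward the heaviest nearby ball at successively smaller scales. For an isolated cluster, the endpoint does not depend on the starting point or the starting scale.

\paragraph{Step 3: Rigidity.}
Suppose that reserve is expensive. Then few centers are redundant and few unserved clients are near a center, so most stars are isolated. An isolated star of one solution is usually either shared with the other solution or completely unserved by it. Shared stars have the same canonical center. Two unshared stars of different sizes would yield cheap reserve, and two of the same size would violate the normal form.

\paragraph{Step 4: Migration and targets.}
The difference between two solutions splits into single swaps, each with a fixed effect on the number of served clients. Applying $O(w+1)$ of them to a normal solution produces a target with reserve $w$.

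\paragraph{Step 5: Worst-case center recourse.}
Targets that are $O(w)$ updates apart differ in $O(w+1)$ centers. We move from one to the next at a constant rate, and the reserve absorbs the clients that arrive meanwhile.

\part{The Five-Step Construction}

Until the end of Step~5, the static algorithm is deterministic. Fix
\[
 \beta=2\alpha,\qquad \Gamma=1000,\qquad C=2\Gamma+1,\qquad K=2C\beta,\qquad \Lambda=3K\beta^3 .
\]
Balls are closed, $x^+=\max\{x,0\}$, and $m^{1/\infty}=1$.

\section{Step 1: Reserve and Stability Windows}

\subsection{Reserve}

A \emph{solution} for $I=(P,z)$ is a pair $(S,Y)$ with $S\subseteq X$, $|S|\le k$, and $Y\subseteq P$. The clients of $Y$ are \emph{served}. Its cost is $\|Y,S\|$ and its \emph{reserve} is
\[
 (k-|S|)+(z-|P\setminus Y|).
\]
The second term may be negative, and centers need not be current clients. For an integer $r$, let $F_r(I)$ be the infimum cost of a solution with reserve at least $r$. It is nondecreasing in $r$, it is finite for $r\le k-1$, and $F_0(I)\le\OPT(I)$.

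\begin{lemma}[Lazy inequality]\label{lem:lazy}
If $I$ and $I'$ are at most $h$ updates apart, then $F_{r-h}(I')\le F_r(I)$ for every $r$.
\end{lemma}
\begin{proof}
Replace a solution $(S,Y)$ for $I$ by $(S,Y\cap P')$. The cost does not increase, and the reserve drops by at most $|P'\setminus P|+|z-z'|\le h$.
\end{proof}

Put $k^{(r)}=k-(r-z)^+$ and $z^{(r)}=(z-r)^+$, so that $k^{(r)}+z^{(r)}=k+z-r$. A solution is \emph{$r$-balanced} if it has at most $k^{(r)}$ centers and at most $z^{(r)}$ unserved clients. Such a solution has reserve at least $r$.

\begin{lemma}[Balancing]\label{lem:balance}
A solution with reserve at least $r$ and $u$ unserved clients becomes $r$-balanced, at no extra cost, when we open and serve any $(u-z^{(r)})^+$ of its unserved clients.
\end{lemma}
\begin{proof}
We have $|S|+u\le k^{(r)}+z^{(r)}$, which proves the claim when $u\ge z^{(r)}$. If $u<z^{(r)}$, then $r<z$, so $k^{(r)}=k$ and the solution is already balanced.
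\end{proof}

For $r\le k-1$, let $\Solve(I,r)$ run the static algorithm with budgets $k^{(r)}$ and $z^{(r)}$. Moving every center to its nearest client at most doubles each client's distance. By Lemma~\ref{lem:balance}, $\Solve(I,r)$ therefore returns an $r$-balanced solution with centers in $P$ and cost at most $\beta F_r(I)$.

\subsection{Maintaining a Window}

\begin{definition}
An integer $s\in[0,k]$ is \emph{flexible} for $I$ if $s<k$ and $F_s(I)\le K\beta^2F_{-s}(I)$. It is \emph{rigid} if $s=k$ or $F_s(I)>KF_{-s}(I)$. A \emph{window} is a flexible $w$ such that $w+1$ is rigid.
\end{definition}

\begin{lemma}[Stable windows]\label{lem:window}
We can maintain a window $w_t$ for $I_t$ with $|w_t-w_{t-1}|\le1$, using at most four static calls per update.
\end{lemma}
\begin{proof}
Zero is always flexible and $k$ is always rigid. Any other $s$ can be given a correct label with two calls. Let $a$ and $b$ be the costs of $\Solve(I,s)$ and $\Solve(I,-s)$. If $a>K\beta b$, then $F_s\ge a/\beta>KF_{-s}$, so $s$ is rigid. Otherwise $F_s\le a\le K\beta^2F_{-s}$, so $s$ is flexible. Binary search thus finds $w_0$.

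Let $w$ be a window for $I$, and let $I'$ be one update away. If $w\ge1$, Lemma~\ref{lem:lazy} gives
\[
 F_{w-1}(I')\le F_w(I)\le K\beta^2F_{-w}(I)\le K\beta^2F_{-w+1}(I').
\]
If $w+2<k$, it gives
\[
 F_{w+2}(I')\ge F_{w+1}(I)>KF_{-w-1}(I)\ge KF_{-w-2}(I').
\]
Hence $\max\{w-1,0\}$ is flexible and $\min\{w+2,k\}$ is rigid for $I'$. Label the at most two integers between them. Some flexible label is immediately followed by a rigid one, and this gives a window in $[w-1,w+1]$.
\end{proof}

\section{Step 2: Normal Systems and Canonical Centers}

\subsection{Choosing the Clusters}

A \emph{star} consists of a client set $Y_a$ and a center $a\in Y_a$. We name it by its center. Its size is $m_a=|Y_a|$, its cost is $c_a=\|Y_a,\{a\}\|$, and its \emph{key} is the pair $(\lceil\log_2c_a\rceil,a)$, with $\log_20=-\infty$. Keys are compared lexicographically, using insertion order in the second coordinate. They do not depend on the instance. Markov's inequality gives
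\begin{equation}\label{eq:markov}
 \bigl|Y_a\cap\Ball(a,5c_a/m_a^{1/p})\bigr|\ge\tfrac45m_a .
\end{equation}

A \emph{system} for $I$ is a family of at most $k$ disjoint stars in $P$. Its cost is the $\ell_p$ norm of the star costs. Its centers and clients form a solution of no larger cost, and its reserve is the reserve of that solution.

\begin{definition}
A system is \emph{normal} if
\begin{enumerate}
\item[(N1)] it has $k$ stars or serves every client, and
\item[(N2)] no star made of unserved clients has the same size as a star of the system and a smaller key.
\end{enumerate}
\end{definition}

\begin{lemma}[Normalization]\label{lem:normal}
From a solution with centers in $P$, we can compute in polynomial time a normal system with at most twice the cost, no smaller reserve, and no more unserved clients.
\end{lemma}
\begin{proof}
Assign every center to itself and every other served client to a nearest center. Add unserved clients as singleton stars until (N1) holds. This does not lower the reserve or raise the cost.

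While (N2) fails, replace the offending star of the system by the star with the smaller key. To test (N2) for size $m$ and center $b$, it suffices to try $b$ with its $m-1$ nearest other unserved clients. A replacement preserves the numbers of stars and of served clients, and hence (N1). Nonzero star costs lie in $[1,n\Delta]$, so each star is replaced $O(n\log(2n\Delta))$ times. Its rounded cost never increases, so its final cost is at most twice its initial cost.
\end{proof}

\subsection{Choosing the Centers}

For $x\in P$ and an integer $j$, define $\Descend_P(x,j)$ as follows. Set $x_{j+1}=x$. For $i=j,j-1,\dots$, let $x_i$ be the client $y\in P\cap\Ball(x_{i+1},6\cdot2^i)$ that maximizes $|P\cap\Ball(y,2^i)|$, breaking ties toward the earliest client. Once $i\le-3$, the search radius is below one, and $x_i$ is the earliest client at distance zero from $x_{i+1}$. The sequence is constant from then on, and we return its final value. Summing the search radii shows that
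\begin{equation}\label{eq:local}
 \begin{gathered}
 \Descend_P(x,j)\text{ lies within }12\cdot2^j\text{ of }x,\\
 \text{and it depends on $P$ only through }P\cap\Ball(x,13\cdot2^j).
 \end{gathered}
\end{equation}

The \emph{canonical center} of a star $a$ is $\sigma(a)=\Descend_P(a,j_a)$, where $j_a$ is the least integer with $2^{j_a}\ge5c_a/m_a^{1/p}$. If $c_a=0$, take any $j_a\le-3$; all such choices give the same result. By~\eqref{eq:local} and the triangle inequality,
\begin{equation}\label{eq:snap}
 d(a,\sigma(a))\le120\,c_a/m_a^{1/p},
 \qquad
 \|Y_a,\{\sigma(a)\}\|\le121\,c_a .
\end{equation}
For a system $\cA$, let $\sigma(\cA)$ be the set of its canonical centers.

\begin{lemma}[Independence of the start]\label{lem:start}
Let $a$ be a star in $P$. Suppose that $2^j\ge5c_a/m_a^{1/p}$ and $|P\cap\Ball(a,11\cdot2^j)|\le\frac32m_a$. Then $\Descend_P(x,j)=\sigma(a)$ for every $x\in P$ with $d(x,a)\le4\cdot2^j$.
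\end{lemma}
\begin{proof}
We have $j_a\le j$, choosing $j_a$ accordingly if $c_a=0$. Let $R=Y_a\cap\Ball(a,2^{j_a})$. By~\eqref{eq:markov}, $|R|\ge\frac45m_a$.

Consider a step $i$ of any descent, with $j_a\le i\le j$ and $d(x_{i+1},a)\le4\cdot2^i$. The candidates include all clients of $\Ball(a,2\cdot2^i)$, and they lie within $10\cdot2^i$ of $a$. The candidate $a$ scores at least $\frac45m_a$. If a candidate is farther than $2\cdot2^i$ from $a$, its ball misses $R$ and lies in $\Ball(a,11\cdot2^j)$, so it scores at most $\frac7{10}m_a$. Hence $x_i$ is the best client $y_i$ of $\Ball(a,2\cdot2^i)$, which does not depend on $x_{i+1}$. Moreover $d(x_i,a)\le4\cdot2^{i-1}$, so the argument applies to the next step.

Thus the descents from $(x,j)$ and from $(a,j_a)$ both choose $y_{j_a}$ at step $j_a$. They coincide afterward.
\end{proof}

\section{Step 3: Rigidity}

\begin{theorem}[Rigidity]\label{thm:rigid}
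Let $s\ge1$ be an integer and let $T>0$. Let $\cA$ and $\cB$ be normal systems for $I=(P,z)$ and $I'=(P',z')$, each with cost at most $T$ and reserve at least $-s$. If
\[
 |P\sym P'|\le s,\qquad F_s(I)>CT,\qquad F_s(I')>CT,
\]
then $|\sigma(\cA)\sym\sigma(\cB)|\le90s$.
\end{theorem}

The hypotheses are symmetric. We state definitions and lemmas for $\cA$ and use them for both systems. Put $\lambda=T/s^{1/p}$ and, for each star, $\rho_a=\lambda/m_a^{1/p}\le\lambda$. We use two facts repeatedly.
\begin{enumerate}
\item[(F1)] Among disjoint sets of coordinates of a vector of norm at most $T$, at most $s$ have norm greater than $\lambda$.
\item[(F2)] The reserve of $\cA$ cannot be raised by $2s$ at an additional cost of at most $2\Gamma T$.
\end{enumerate}
The first follows from the choice of $\lambda$. The second holds because the result would have reserve at least $s$ and cost at most $CT$. Note that $2s$ disjoint blocks of norm at most $\Gamma\lambda$ have combined norm at most $2\Gamma T$.

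\subsection{Most Stars Are Isolated}

A client of $P$ is \emph{exposed} for $\cA$ if it is unserved and lies within $\Gamma\lambda$ of a center of $\cA$. By (F2), fewer than $2s$ clients are exposed.

A star $a$ is \emph{crowded} if another center of $\cA$ lies within $\Gamma\rho_a$ of $a$. The \emph{zone} of an uncrowded star is $Z_a=\Ball(a,\Gamma\rho_a/2)$. Two uncrowded centers are more than $\Gamma\max\{\rho_a,\rho_{a'}\}$ apart, so the zones of $\cA$ are pairwise disjoint. Call a star \emph{tight} if it is uncrowded and
\[
 c_a\le\lambda,\qquad |P\cap Z_a|\le\tfrac32m_a,\qquad Z_a\cap(P\sym P')=\varnothing .
\]

\begin{lemma}\label{lem:tight}
At most $11s$ stars of $\cA$ are not tight.
\end{lemma}
\begin{proof}
By (F1), at most $s$ stars have $c_a>\lambda$.

Let each crowded star point to another center within $\Gamma\rho_a$. A graph of out-degree at most one is $3$-colorable. If $6s$ stars were crowded, we could therefore choose $2s$ of them, none pointing to another chosen star. Close them and send their clients along the pointers. Each closure adds a block of norm at most $m_a^{1/p}\Gamma\rho_a=\Gamma\lambda$, contradicting (F2). So fewer than $6s$ stars are crowded.

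An unserved client in a zone is exposed, so fewer than $2s$ zones contain one. At most $s$ zones meet $P\sym P'$. Consider any other zone with $|P\cap Z_a|>\frac32m_a$. More than $m_a/2$ of its clients belong to other stars. Since $a$ is uncrowded, each of them is more than $\Gamma\rho_a/2$ from its own center. Their distances have norm at least $(m_a/2)^{1/p}\Gamma\rho_a/2\ge\Gamma\lambda/4>\lambda$. By (F1), there are at most $s$ such zones. The total is at most $s+6s+2s+s+s$.
\end{proof}

\begin{lemma}[Nearby tight stars agree]\label{lem:agree}
If $a\in\cA$ and $b\in\cB$ are tight and $d(a,b)\le2\rho_a$, then $\sigma(a)=\sigma(b)$.
\end{lemma}
\begin{proof}
We first show that $\rho_a/2\le\rho_b\le2\rho_a$. This is immediate for $p=\infty$, so let $p$ be finite. If $\rho_b<\rho_a/2$, then $m_b>2m_a$. By~\eqref{eq:markov}, more than $\frac85m_a$ clients of $Y_b$ lie within $5\rho_b+2\rho_a\le5\rho_a$ of $a$. They lie in $Z_a$, where $P$ and $P'$ agree, and this contradicts the tightness of $a$. If $\rho_b>2\rho_a$, then $m_a>2m_b$. Now more than $\frac85m_b$ clients of $Y_a$ lie within $7\rho_a\le4\rho_b$ of $b$, contradicting the tightness of $b$.

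Choose $j$ with $10\rho_a\le2^j<20\rho_a$. Then $2^j\ge5\max\{\rho_a,\rho_b\}$ and $2^j<40\rho_b$. Hence
\[
 \Ball(a,13\cdot2^j)\subseteq Z_a,\qquad \Ball(b,11\cdot2^j)\subseteq Z_b .
\]
Also $a\in P'$ and $d(a,b)\le4\cdot2^j$. Apply Lemma~\ref{lem:start} to $a$, then~\eqref{eq:local}, and then Lemma~\ref{lem:start} to $b$ with starting point $a$:
\[
 \sigma(a)=\Descend_P(a,j)=\Descend_{P'}(a,j)=\sigma(b).\qedhere
\]
\end{proof}

\subsection{Matched Stars and Islands}

A tight star of $\cA$ is \emph{matched} if some tight star of $\cB$ has the same canonical center. By~\eqref{eq:snap}, the canonical center of a tight star lies in its zone. Thus $\sigma$ is injective on the tight stars of each system, and both systems have the same number $q$ of matched stars.

An unmatched star of $\cA$ is an \emph{island} if all its clients belong to $P'$ and are unserved by $\cB$. Every other unmatched star is a \emph{stray}.

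\begin{lemma}\label{lem:stray}
At most $27s$ stars of $\cA$ are strays.
\end{lemma}
\begin{proof}
Call a client \emph{special} if it lies in $P\sym P'$, is exposed for $\cB$, or is served by $\cB$ at distance greater than $\lambda$. There are at most $s+2s+s$ special clients. Set aside the at most $4s$ stars of $\cA$ that contain one, and the at most $11s$ stars that are not tight.

Let $a$ be a remaining stray. Its clients lie in $P'$ and it is not an island, so $\cB$ serves one of them, at distance at most $\lambda$. Since $c_a\le\lambda$, all of $Y_a$ lies within $3\lambda$ of a center of $\cB$. No client of $Y_a$ is exposed, so $\cB$ serves all of $Y_a$. Let $b(x)$ be the center of the star of $\cB$ containing $x$.

By (F1), the vector $(d(x,b(x)))_{x\in Y_a}$ has norm greater than $\lambda$ for at most $s$ of these strays. For each of the others, the vector $(d(x,a)+d(x,b(x)))_{x\in Y_a}$ has norm at most $2\lambda$, so one of its entries is at most $2\rho_a$. Hence some center $b$ of $\cB$ has $d(a,b)\le2\rho_a$. As $a$ is unmatched, Lemma~\ref{lem:agree} shows that $b$ is not tight. Since $b\in Z_a$, different strays give different centers $b$, so there are at most $11s$ such strays. The total is $4s+11s+s+11s$.
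\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $u_\cA$ and $u_\cB$ be the numbers of islands, and assume by symmetry that $u_\cA\ge u_\cB$. Pair each island of $\cB$ with a distinct island of $\cA$.

The two islands of a pair are disjoint, so their centers differ, and so do their keys. Each consists of unserved clients of the other system's instance. If they had the same size, the one with the smaller key would violate (N2) for the other system. Their sizes therefore differ.

Suppose that $u_\cB\ge4s$. Then one of the systems holds the smaller island in at least $2s$ pairs. Replace those islands by their larger partners. The number of centers is unchanged, at least $2s$ more clients are served, and the cost rises by at most $T$. This contradicts (F2), so $u_\cB<4s$.

If $u_\cA>0$, then $\cB$ has an unserved client, and by (N1) it has $k$ stars. Lemma~\ref{lem:stray} gives
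\[
 q+u_\cA\le k\le q+27s+u_\cB ,
\]
so $u_\cA\le31s$. Thus $\cA$ has at most $58s$ unmatched stars and $\cB$ has at most $31s$. Only unmatched stars contribute to $\sigma(\cA)\sym\sigma(\cB)$.
\end{proof}

\section{Step 4: Migration and Targets}

\subsection{Migration with an Exact Outlier Count}

A \emph{move} closes at most one center and opens at most one center.

\begin{lemma}[Migration]\label{lem:migrate}
Let $(A,Y_A)$ and $(B,Y_B)$ be solutions of finite cost for the same instance. Each of the following can be computed in polynomial time.
\begin{enumerate}
\item[(a)] A sequence of at most $|A\sym B|$ moves from $A$ to $B$, in which every set $M$ has a served set $Y_M$ with
\[
 |M|\le\max\{|A|,|B|\},\qquad |Y_M|\ge\min\{|Y_A|,|Y_B|\}.
\]
\item[(b)] If the two reserves are at least $r-h$ and $r$, where $h\ge0$, a solution $(M,Y_M)$ with reserve at least $r$, $|M\sym A|\le2h$, and $|Y_M|\ge|Y_A|$.
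\end{enumerate}
In both cases $\|Y_M,M\|\le3\|Y_A,A\|+2\|Y_B,B\|$.
\end{lemma}
\begin{proof}
Map each $a\in A$ to a nearest $f(a)\in B$, with $f(a)=a$ on $A\cap B$. Pair each $b\in B\setminus A$ that has a preimage with its closest preimage $a_b$. Pair the remaining elements of $A\setminus B$ and $B\setminus A$ arbitrarily until one side is exhausted. Each pair defines a swap, and each leftover element defines a single closing or opening. (If $A$ or $B$ is empty, all elements are leftovers and $Y_A\cap Y_B=\varnothing$.)

Let $M$ result from applying any subset of these moves to $A$. All leftovers are on one side, so $|M|\le\max\{|A|,|B|\}$. For $a\in A$ and $b=f(a)$, either $b$ or $a_b$ is in $M$, and $d(a,a_b)\le2d(a,b)$. Thus $d(a,M)\le2d(a,B)$. Taking $a$ nearest to a client $x\in Y_A\cap Y_B$ gives
\[
 d(x,M)\le d(x,A)+2d(a,B)\le3d(x,A)+2d(x,B).
\]
Attach each client of $Y_A\setminus Y_B$ to a nearest center of $A$, and each client of $Y_B\setminus Y_A$ to a nearest center of $B$. Let $Y_M$ consist of $Y_A\cap Y_B$ and all clients attached to centers of $M$. The cost bound follows coordinate by coordinate.

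Each move changes $|Y_M|$ by a fixed integer, regardless of which other moves have been applied. Before any move, $Y_M\supseteq Y_A$, and after all moves, $Y_M\supseteq Y_B$. For (a), perform the moves with nonnegative change first. Then $|Y_M|$ rises and afterward falls, so its minimum is at an endpoint.

Each move also changes the reserve by a fixed integer. For (b), apply moves with positive change until the reserve is at least $r$. All such moves together reach at least the reserve of $(B,Y_B)$, and at most $h$ of them are needed. None lowers $|Y_M|$, because a move lowers $|M|$ by at most one.
\end{proof}

\subsection{Targets}

For an instance $I$ with window $w$, compute a \emph{target} $D$ as follows.
\begin{enumerate}
\item Normalize $\Solve(I,-w-1)$ to obtain a system $\cA$.
\item Form the solution with centers $\sigma(\cA)$ and the served clients of $\cA$.
\item Apply Lemma~\ref{lem:migrate}(b) from this solution toward $\Solve(I,w)$, with $r=w$ and $h=2w+1$.
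\item Make the result $w$-balanced by Lemma~\ref{lem:balance}.
\end{enumerate}
Let $D_t$ be the center set of the target for $I_t$ and $w_t$.

\begin{theorem}[Stable targets]\label{thm:target}
The target at time $t$ is $w_t$-balanced and costs at most $\Lambda F_{-w_t}(I_t)$. For all times $t,t'$,
\[
 |D_t\sym D_{t'}|\le102\bigl(\max\{w_t,w_{t'}\}+1+|t-t'|\bigr).
\]
\end{theorem}
\begin{proof}
\emph{Cost.} The system $\cA$ has cost at most $2\beta F_{-w-1}$, reserve at least $-w-1$, and at most $z+w+1$ unserved clients. By~\eqref{eq:snap}, the solution in line~2 costs at most $242\beta F_{-w-1}$. Since $w$ is flexible, the target costs at most
\[
 726\beta F_{-w-1}+2\beta F_w\le(726\beta+2K\beta^3)F_{-w}\le\Lambda F_{-w}.
\]

\emph{Distance from the normal form.} Line~3 changes at most $2(2w+1)$ centers and does not increase the number of unserved clients. Line~4 therefore opens at most $z+w+1-(z-w)^+\le2w+1$ clients. Hence $|D\sym\sigma(\cA)|\le6(w+1)$.

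\emph{Distance between targets.} Put $s=\max\{w_t,w_{t'}\}+1+|t-t'|$. If either window equals $k-1$, then $|D_t\sym D_{t'}|\le2k\le2s$. Otherwise, let $\cA$ and $\cB$ be the systems at times $t$ and $t'$, and assume by symmetry that $\cA$ costs at least as much as $\cB$. As $w_t+1$ is rigid and less than $k$,
\[
 F_{w_t+1}(I_t)>2C\beta F_{-w_t-1}(I_t)\ge C\cdot\cost(\cA).
\]
So there is $T>\cost(\cA)$ with $F_{w_t+1}(I_t)>CT$. By monotonicity and Lemma~\ref{lem:lazy}, both $F_s(I_t)$ and $F_s(I_{t'})$ are at least $F_{w_t+1}(I_t)$. Theorem~\ref{thm:rigid} applies, and $|D_t\sym D_{t'}|\le90s+6s+6s$.
\end{proof}

\section{Step 5: Worst-Case Center Recourse}

\subsection{The Schedule}

After every update, compute $w_t$ and $D_t$. We maintain a \emph{base} $M_t$, starting with $M_0=D_0$, and divide time into phases. When a phase starts at time $t_1$, the invariant is
\begin{equation}\label{eq:inv}
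 M_{t_1}=D_{t_0}\quad\text{for some }t_0\le t_1\text{ with }t_1-t_0\le w_{t_0}/16 .
\end{equation}
Write $w=w_{t_1}$. By Lemma~\ref{lem:window}, the invariant implies
\begin{equation}\label{eq:compare}
 t_1-t_0\le\tfrac1{15}w,\qquad \tfrac{14}{15}w\le w_{t_0}\le\tfrac{16}{15}w .
\end{equation}

\paragraph{Small windows.}
If $w\le15$, the phase lasts one update, and we set $M_{t_1+1}=D_{t_1+1}$. By~\eqref{eq:compare} and Theorem~\ref{thm:target}, at most $102(16+1+2)<2000$ centers change.

\paragraph{Large windows.}
If $w\ge16$, the phase lasts $L=\lfloor w/16\rfloor\ge w/32$ updates. Restrict the served sets of the targets at $t_0$ and $t_1$ to $Q=P_{t_0}\cap P_{t_1}$. Apply Lemma~\ref{lem:migrate}(a) on the client set $Q$ to get a sequence from $D_{t_0}$ to $D_{t_1}$. Its length is at most
\[
 102\bigl(\tfrac{16}{15}w+1+\tfrac1{15}w\bigr)\le122w\le4000L .
\]
Perform the next $4000$ moves, or all that remain, at each update. The phase ends with base $D_{t_1}$.

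\medskip
Both kinds of phase restore~\eqref{eq:inv}. It remains to handle recently inserted clients. Define
\[
 \ell_t=\lfloor w_t/2\rfloor,\qquad h_t=(\ell_t-z_t)^+ .
\]
Let $J_t$ be the set of clients inserted during the last $h_t$ updates, and put $V_t=M_t\cup J_t$. Since $|h_t-h_{t-1}|\le2$, at most four elements of $J_t$ change per update. Hence $|V_t\sym V_{t-1}|\le8004$.

\begin{lemma}[Feasibility and cost]\label{lem:feasible}
At every time $t$, we have $|V_t|\le k$ and $\cost_{I_t}(V_t)\le5\Lambda\OPT(I_t)$.
\end{lemma}
\begin{proof}
The base $M_t$ lies on a migration sequence from $D_{t_0}$ to $D_{t_1}$. At time zero and after a small phase, we take $t_0=t_1=t$ and $Q=P_t$. We claim that
\begin{equation}\label{eq:ages}
 t-t_0\le\ell_t,\qquad \ell_t+(t-t_0)\le\min\{w_{t_0},w_{t_1}\}.
\end{equation}
This is clear when $t_0=t_1=t$. In a large phase, $t-t_0\le w/15+w/16\le w/7$ and $|w_t-w|\le w/16$. Thus $\frac7{16}w\le\ell_t\le\frac{17}{32}w$, and~\eqref{eq:ages} follows from~\eqref{eq:compare}.

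\emph{Budgets.} Let $e\in\{t_0,t_1\}$. Since $|z_e-z_t|\le t-t_0$, inequality~\eqref{eq:ages} gives $w_e-z_e\ge\ell_t-z_t$. The target at time $e$ is $w_e$-balanced. It therefore has at most $k-h_t$ centers and at most $(z_t-\ell_t)^+$ unserved clients. By Lemma~\ref{lem:migrate}(a), the same bounds hold for $M_t$ on $Q$. In particular, $|V_t|\le k$.

Every client of $P_t\setminus Q$ was inserted after time $t_0$, and hence during the last $\ell_t$ updates. Those from the last $h_t$ updates are centers of $V_t$ and are served at no cost. We discard the others, of which there are at most $\ell_t-h_t=\min\{\ell_t,z_t\}$. The number of discarded clients is thus at most
\[
 (z_t-\ell_t)^++\min\{\ell_t,z_t\}=z_t .
\]

\emph{Cost.} For $e\in\{t_0,t_1\}$ we have $t-e\le w_e$. By Theorem~\ref{thm:target} and Lemma~\ref{lem:lazy}, the target at time $e$ costs at most $\Lambda F_{-w_e}(I_e)\le\Lambda F_0(I_t)\le\Lambda\OPT(I_t)$. Lemma~\ref{lem:migrate} loses a factor of at most five.
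\end{proof}

\subsection{Projection and the Final Bound}

The set $V_t$ may contain deleted clients. We remove them with the projection of~\cite{BCGLP24}. Process the elements of $V$ in insertion order. Each takes the nearest client of $P$ that is still free, if there is one, breaking ties toward the earliest client. Let $\pi(V,P)$ be the set of taken clients.

\begin{lemma}[Projection]\label{lem:project}
We have $|\pi(V,P)|\le|V|$ and $d(x,\pi(V,P))\le2d(x,V)$ for all $x\in P$. Adding or removing one element of $V$ or $P$ changes $\pi(V,P)$ in at most two elements.
\end{lemma}
\begin{proof}
The client nearest to $v\in V$ is taken, either by $v$ or earlier. Its distance from $x$ is at most $2d(x,v)$.

Compare two runs whose free sets satisfy $U\subseteq U'$ and $|U'\setminus U|\le1$. When both process the same $v$, either they take the same client or the second run takes its extra client. In both cases the relation persists. One extra element of $V$ or $P$ creates such a pair of runs. The final free sets therefore differ in at most one client, and the taken sets in at most two.
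\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Publish $S_t=\pi(V_t,P_t)$. By Lemmas~\ref{lem:feasible} and~\ref{lem:project}, this is a set of at most $k$ current clients, and
\[
 \cost_{I_t}(S_t)\le10\Lambda\OPT(I_t)\le2\cdot10^6\,\alpha^4\OPT(I_t).
\]
The recourse is at most $2(8004+1)$. An update makes four static calls for the window and two for the target. Initialization makes $O(\log(2k))$ calls. A descent has $O(\log(2\Delta))$ nontrivial steps, and all other operations take polynomial time.

Now suppose the static algorithm is randomized, and there are at most $N$ updates. Repeat each call $O(\log(2kN/\delta))$ times with fresh randomness and keep the cheapest output. The input of a call is fixed before its random choices are made. A conditional union bound shows that all calls succeed with probability at least $1-\delta$, even against an adaptive adversary, and the analysis above then applies. On every execution, the numbers $w_t$ change by at most one and the targets are balanced, so $|V_t|\le k$. If a phase would exceed its stated number of changes, freeze $V_t$ permanently and maintain only its projection. This happens only after a failed call, and it enforces the recourse bound on every execution.
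\end{proof}

Corollary~\ref{cor:main} follows by taking $p=1,2,\infty$ with the static algorithms cited in the introduction. For $k$-means, the ratio obtained for $p=2$ is squared.

\part{Limits on Extensions}

\section{Weights, a Changing $k$, and Two Budgets}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each model we give two instances that are at most two updates apart and force disjoint sets of centers. Alternating between them proves the claim. Clients are grouped into \emph{sites}, and different sites are at distance $\Delta>\gamma k^2$, where $\gamma$ is the approximation ratio.

\emph{Models (i) and (ii).} There are $k$ small sites, each with $k-1$ clients at distance zero. There are also $k-1$ large sites, each with $k$ clients at pairwise distance one. Let $z=k(k-1)$, so that $k(k-1)$ clients must be served. The optimum is zero. A center in a large site serves only one client at zero cost, so every $\gamma$-approximation opens one center in each small site.

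Now either lower $k$ by one, or insert a client of weight $z+1$ at a new site. Opening one center in each large site, and the heavy client if present, costs less than $k^2$. A $\gamma$-approximation therefore costs less than $\Delta$ and serves only sites that contain a center. It must open the heavy client, if present. Its other $k-1$ centers must serve $k(k-1)$ clients, so they occupy the large sites.

\emph{Model (iii).} There are $2k$ full sites, each with $2k+2$ clients at distance zero. Of these, $k$ sites of the first type have $2k$ red clients, $k-1$ sites of the second type have $2k+2$, and one site of the third type has three. All their other clients are blue. One more site holds a single client, which is blue in the first instance and red in the second.

Fix the budgets so that the first instance must serve $2k^2$ red and $2k$ blue clients. The second must then serve $2k^2+1$ red and $2k-1$ blue clients. Both totals equal $k(2k+2)$. A solution of cost zero therefore uses $k$ full sites and meets the red requirement with equality. If it uses $j$ sites of the second type and $e\in\{0,1\}$ of the third, it serves
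\[
 2k^2+2j-(2k-3)e
\]
red clients. By parity, the only choice in the first instance is $j=e=0$, and the only choice in the second is $j=k-1$, $e=1$. Both optima are zero, so any finite ratio forces these two disjoint choices.
\end{proof}

\section*{Concluding Remarks}

An exact outlier budget does not prevent constant recourse. Solutions in normal form can differ in many centers only when reserve is cheap, and cheap reserve provides the time to move between them.

The main question left open is the update time. Our algorithm solves static instances after every update, and we do not know whether $\widetilde O(k+z)$ time is possible with the same guarantees. The weighted summary of~\cite{Fan26} does not apply directly: it may count a client twice, and it produces weighted updates, for which Theorem~\ref{thm:lower} rules out low recourse in general. Our constants are also large, and the best ratio achievable with constant recourse remains to be determined. Finally, we bound changes to the centers, not changes to the assignment of clients or to the set of outliers.

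\end{document}
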